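\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\operatorname{dist}_{\mathrm{TV}}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Perfect Simulation at the Cost of Burn-in}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kendall (2004) showed that geometrically ergodic Markov chains admit
perfect simulation in principle, leaving aside both implementation and
running time. We give a perfect sampler for such chains, on general state
spaces, which uses only one-step operations and has expected cost
$O(\gamma^{-1}\log K)$. Here $\gamma$ is a known rate of convergence and
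drift, and $K$ is a crude bound on certain constants and densities, which
may be exponentially large in the dimension. Neither monotonicity nor
reversibility is needed. In particular, under mild conditions on the
target, any Markov chain Monte Carlo kernel with a known spectral gap can be
used as a black box to make exact draws, at a cost of the same order as the
usual bound on burn-in. Counter-examples show that the factor $\log K$
cannot be removed from the general theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X$ be a Markov chain on a measurable space $\X$, with transition
kernel $P$ and equilibrium distribution $\pi$. We suppose that $X$ is
\emph{geometrically ergodic} with known constants:
\begin{equation}\label{eq:ge}
\TV\bigl(P^n(x,\cdot),\pi\bigr)\;\le\;K\Lambda(x)(1-\gamma)^n
\qquad(x\in\X,\ n\ge0),
\end{equation}
for a \emph{scale function} $\Lambda:\X\to[1,\infty)$. For an aperiodic
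Harris-recurrent chain such a bound follows from a Foster--Lyapunov
condition
\begin{equation}\label{eq:fl}
P\Lambda\;\le\;\alpha\Lambda+b\,\mathbf 1_C
\end{equation}
with $\alpha<1$ and $C$ a small set (Meyn and Tweedie 1993, Theorems 15.0.1
and 16.0.1). We always take $0<\gamma\le1/2$ and $K\ge32/\gamma$, and
constants implied by $O(\cdot)$ are absolute. If $\Lambda(X_0)\le K$, then
\eqref{eq:ge} prescribes a burn-in of order $\gamma^{-1}\log K$ for an
approximate draw from $\pi$. Our aim is an exact draw at the same cost.

Foss and Tweedie (1998) identified uniform ergodicity as the condition under
which the coupling from the past of Propp and Wilson (1996) is available.
Kendall (2004) constructed dominated coupling from the past for all
geometrically ergodic chains, and Connor and Kendall (2007) did so for a
class of subgeometric ones. These are existence theorems. As Connor and
Kendall point out, they do not bound the running time, and they presume that
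one can detect regenerations and realize couplings for multi-step kernels.

The general algorithms which can be implemented rest on a one-step
minorization $P(x,\cdot)\ge\beta\nu$. When this holds for all $x$, the
expected cost is of order $1/\beta$ (Murdoch and Green 1998; Lee, Doucet and
{\L}atuszy\'nski 2014). In high dimensions $\beta$ is commonly exponentially
small, even for a rapidly mixing chain. When the minorization holds only on
a small set, the algorithms of Blanchet and Meng (2007) and Flegal and
Herbei (2012), which develop that of Asmussen, Glynn and Thorisson (1992),
have infinite expected cost. More is known for \emph{finite} chains whose
transition probabilities can be computed. G\"obel, Liu, Manurangsi and
Pappik (2024), extending an idea of Jerrum, Valiant and Vazirani (1986),
turn rapid mixing into rapid perfect sampling by calculating the law of
$X_n$ exactly on rare occasions. No such calculation is available on a
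general state space, or for a chain which can only be simulated.

We split the kernel, as Nummelin (1978) does. However the part which is
split off need not forget the current state. It need only have a bounded
density.

\begin{definition}\label{def:split}
A \emph{bounded splitting} with constants $\gamma,K$ and scale $\Lambda$ is a
decomposition $P=S+R$ into nonnegative kernels such that
\begin{itemize}
\item[(a)] $S(x,\dd y)=s(x,y)\nu(\dd y)$, where $0\le s\le K$ and $\nu$ is a
sub-probability measure concentrated on $\{\Lambda\le K\}$;
\item[(b)] $u(y):=\int\pi(\dd x)s(x,y)\ge1/K$ for $\nu$-almost all $y$;
\item[(c)] $R\Lambda\le\Lambda+K$, and $R^n\Lambda\le K(1-\gamma)^n\Lambda$
for all $n$.
\end{itemize}
A step of the chain is \emph{flagged} if it is made according to $S$.
\end{definition}

Condition (c) says that flagged steps recur geometrically fast. Suppose for
instance that, on some large set, the transitions have density at most $K$
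with respect to $\nu$. We may then flag every step which lands in that set,
so that flags are frequent however rare regenerations may be. In this case
$u$ is the density of $\pi$, and a lower bound as in (b) follows from a
minorization by $\nu$ of \emph{any} order. Corollary~\ref{cor:all} shows that
a bounded splitting exists, without sub-sampling, whenever \eqref{eq:fl}
holds and the kernel has a nontrivial density component.

To \emph{draw} from a sub-probability measure $\sigma$ will mean to return a
point of $E$ with probability $\sigma(E)$ for each $E$, and to report
failure with probability $1-\sigma(\X)$. A \emph{$p$-coin} is a Bernoulli
variable of mean $p$. Besides uniform random numbers and exact real
arithmetic we use the following operations, each counted at unit cost:
\begin{itemize}
\item[(O1)] make one step from a given state, and observe whether it is
flagged;
\item[(O2)] draw from $\nu$, evaluate $\Lambda$, or toss an $s(x,y)/K$-coin;
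\item[(O3)] draw from $R(x,\dd y)\Lambda(y)/(K\Lambda(x))$.
\end{itemize}
If the transition density can be evaluated then the coins in (O2) are
immediate, and flags can be assigned after the step has been made, as in
Mykland, Tierney and Yu (1995). If one step never multiplies $\Lambda$ by
more than $K$, then (O3) is obtained by thinning (O1).

\begin{algorithm}\label{alg}
Let $m$ be the least integer with $(1-\gamma/2)^m\le K^{-8}$, let $n=45m$,
and let $x_0$ be a given state with $\Lambda(x_0)\le K$.
\begin{enumerate}
\item Run the chain for $n$ steps from $x_0$.
\item If any of the last $5m$ steps was flagged then, with probability
$1-K^{-33}$, return $X_n$ and stop.
\item If nothing has been returned, return a draw from the normalization of
$\pi-F$, where $F(E)$ is the probability that line 2 returns a point of $E$.
\end{enumerate}
\end{algorithm}

The difficulty lies in line 3, since neither $\pi$ nor $F$ is known. Our
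main result, proved in Section~\ref{sec:main}, is that this line can be
carried out at negligible expected cost.

\begin{theorem}\label{thm:main}
Suppose that $X$ satisfies \eqref{eq:ge} and has a bounded splitting with the
same constants and scale.
\begin{itemize}
\item[(i)] The measure $\pi-F$ is nonnegative, and Algorithm~\ref{alg} can be
implemented using (O1)--(O3). Its output has law exactly $\pi$. Line 3 is
reached with probability at most $K^{-29}$, and contributes $O(1/K)$ to the
expected cost. The total expected cost is $O(\gamma^{-1}\log K)$.
\item[(ii)] Using only (O1) and (O2) one can still draw exactly from $\pi$.
The cost is almost surely finite, and is $O(\gamma^{-1}\log K)$ with
probability at least $1-K^{-29}$.
\end{itemize}
\end{theorem}

Operations (O2) and (O3) occur only in line 3, so the total in (i) is
unchanged if each of them costs as much as $K$ steps.

In Markov chain Monte Carlo the target is known up to a constant. A
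splitting can then be supplied from outside, and the kernel itself may be a
black box with no density at all. Let $q$ be a probability measure from
which we can draw, let $0\le f\le1$, and let
\[
\pi(\dd x)\;\propto\;f(x)\,q(\dd x)\qquad\text{on }\X=\{f>0\}.
\]
For example $q$ could be a prior and $f$ a bounded likelihood. A
$\pi$-invariant kernel $P$, reversible or not, has \emph{spectral gap} at
least $\gamma$ if
$\langle\varphi,(I-P)\varphi\rangle_\pi\ge\gamma\operatorname{Var}_\pi\varphi$
for all $\varphi\in L^2(\pi)$. Every reversible geometrically ergodic chain
has a positive gap (Roberts and Rosenthal 1997).

\begin{theorem}\label{thm:mcmc}
Let $P$ be a $\pi$-invariant kernel with spectral gap at least $\gamma$, and
suppose that $H=\{f\ge\eta\}$ has $q(H)\ge\gamma$ for some given
$\eta\ge1/K$. Let $M$ be a Metropolis--Hastings kernel for $\pi$ whose
proposal density $g(x,y)$ with respect to $q$ is at most $K$ for $y\in H$.
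Suppose either that
\begin{itemize}
\item[(i)] $M$ accepts with probability at least $\gamma$ from every point of
$H$; or that
\item[(ii)] $P=M$ and $q$ is non-atomic.
\end{itemize}
Then an exact draw from $\pi$ can be made with an expected number
$O(\gamma^{-1}\log K)$ of steps of $P$, proposals from $g$, draws from $q$,
and evaluations of $f$ and $g$.
\end{theorem}

Case (ii) requires no regularity of $f$. In case (i) the kernel $M$ is not
required to mix. On $\mathbb R^d$, suppose that $q$ has Lebesgue density at
least $q_0$ on $H$, and that the Lebesgue density of $\pi$ falls by at most a
factor $2$ within sup-norm distance $r$ of any point of $H$, where
$q_0,r\le1$. We may take $M$ to be the Metropolis walk with steps uniform on
$[-r,r]^d$. Whether $P$ is a Gibbs, slice, Hamiltonian or other sampler, the
expected cost is then
\[
O\Bigl(\gamma^{-1}\Bigl(d\log\frac1r+\log\frac1{\gamma\eta q_0}\Bigr)\Bigr).
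\]

The result is also of interest for finite chains given only by a
\emph{simulator}, which on input $x$ returns a draw from $P(x,\cdot)$. The
algorithms of Lov\'asz and Winkler (1995) and Propp and Wilson (1998) need no
convergence bound, but their cost is governed by hitting times, and so is at
least of the order of the number of states. Given a convergence bound, the
dependence becomes logarithmic.

\begin{theorem}\label{thm:finite}
Consider chains on $\{1,\dots,N\}$, $N\ge2$, which satisfy
$\min_y\pi(y)\ge\pi_*$ and $\max_x\TV(P^\tau(x,\cdot),\pi)\le1/4$ for given
$\pi_*>0$ and $\tau\ge1$.
\begin{itemize}
\item[(i)] An exact draw from $\pi$ can be made with
$O(\tau\log(1/\pi_*))$ expected calls to the simulator.
\item[(ii)] If $N$ is even and sufficiently large, $\pi_*=1/(2N)$ and
$\tau\le N^{1/6}$, then every exact algorithm needs at least
$\frac1{20}\tau\log N$ expected calls on some such chain.
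\end{itemize}
\end{theorem}

Thus in this model exactness costs a factor of order precisely $\log N$ over
sampling to a fixed accuracy.

The plan of a cheap branch with a rare correction is that of G\"obel et al.\
(2024). In place of their exact calculation we use Bernoulli factories (Keane
and O'Brien 1994), but a direct substitution fails. To correct an error of
size $\delta$ a factory would need at least of order $1/\delta$ runs of the
chain, which cancels the gain from making the correction with probability
$\delta$. The remedy is to write the error as a \emph{product} of signed
kernels, each of size $1/K$, and to magnify each factor separately. The
magnifications then multiply, while the costs only add. There is a
resemblance here to the sequential Monte Carlo method of Halton (1962), and
signed series for $\pi$ are used for unbiased estimation by Glynn and Rhee
(2014).

\section{Geometric ergodicity implies fast perfect simulation}\label{sec:main}

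We quote one result on Bernoulli factories. Given $C>1$, $\varepsilon>0$ and
independent $p$-coins, where $p$ is unknown but $Cp\le1-\varepsilon$, one can
toss a $Cp$-coin using at most $9.5C/\varepsilon$ of the $p$-coins on average
(Huber 2016, Theorem 1). That algorithm does a bounded amount of arithmetic
per coin. The following consequences are of a familiar kind; compare Nacu
and Peres (2005) and Lee et al.\ (2014). Here and below, expected costs of
nested procedures multiply by Wald's identity.

\begin{lemma}\label{lem:factory}
Let $C\ge1$ and $0<\varepsilon<1$ be given.
\begin{itemize}
\item[(a)] If we can draw from $\sigma$, and $C\sigma(\X)\le1-\varepsilon$,
then we can draw from $C\sigma$ using $O(C/\varepsilon)$ draws on average.
\end{itemize}
Suppose next that we can generate independent copies of a variable
$Z\in[-1,1]$ with unknown mean $p$.
\begin{itemize}
\item[(b)] If $\varepsilon\le Cp\le3/4$ then we can toss a $Cp$-coin using
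$O(C^2/\varepsilon)$ copies on average.
\item[(c)] If $|Cp|\le1/2$ then we can generate a $\pm1$-valued variable of
mean $Cp$ using $O(C^2)$ copies on average.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The success of a draw is a $\sigma(\X)$-coin. Toss a $C\sigma(\X)$-coin.
If it shows $1$, make fresh draws until one succeeds; otherwise report
failure. The second stage uses at most $C$ draws on average.

(b) One copy of $Z$ yields a $(1-p)/2$-coin. Since $1-p\le1-\varepsilon/C$,
we can double this to a $(1-p)$-coin with $O(C/\varepsilon)$ copies. Its
complement is a $p$-coin, and $O(C)$ of these yield a $Cp$-coin.

(c) Apply (b) to $(Z+1/C)/2$ with $\varepsilon=1/4$. This gives a
$(1+Cp)/2$-coin $B$; return $2B-1$.
\end{proof}

We shall need to simulate signed kernels, measured in the scale $\Lambda$.

\begin{definition}\label{def:sim}
A signed kernel $D$ is \emph{simulable with weight $w$ and cost $t$} if there
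is a procedure which, on any input $x$ and at expected cost at most $t$,
returns $(\xi,Y)\in[-1,1]\times\X$ such that
\[
\int_E D(x,\dd y)\Lambda(y)\;=\;w\,\Lambda(x)\,\E[\xi\,;\,Y\in E]
\qquad\text{for all measurable }E.
\]
It is \emph{positively} simulable if $\xi\ge0$. The same terms apply to a
signed measure, with the input $x$ and the factor $\Lambda(x)$ omitted.
\end{definition}

A failed draw is recorded as $\xi=0$. A weight can always be increased, by
scaling down $\xi$, and a kernel of weight $w$ satisfies
$|D|\Lambda\le w\Lambda$. A measure $\sigma$ of weight $w$ gives a constant
kernel $1\otimes\sigma$ of weight $w$, on dividing $\xi$ by $\Lambda(x)$.
Three further rules follow directly from the definition.

\begin{description}
\item[Products.] To simulate $D_1D_2$, run the procedure for $D_2$ from the
point returned for $D_1$, and multiply the two values of $\xi$. Weights
multiply and costs add. Here $D_1$ may be a measure.
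\item[Sums.] To simulate $\sum_j\pm D_j$, choose $j$ with probability
proportional to the weight of $D_j$, simulate $D_j$, and attach its sign.
Weights add and costs are averaged. In every sum below the weights are
exactly geometric after $O(K^2)$ terms, so that choosing $j$ costs $O(K^2)$.
\item[Densities.] Let $\sigma$ be a signed measure of weight $w$, and fix
$y$. Generate $(\xi,Y)$ and then an $s(Y,y)/K$-coin $B$. The variable
$Kw\,\xi B/\Lambda(Y)$ is bounded by $Kw$ and has mean
$\int\sigma(\dd x)s(x,y)$.
\end{description}
Products, and sums without minus signs, preserve positive simulability.

For the rest of this section assume the hypotheses of
Theorem~\ref{thm:main}, and put $\theta=1-\gamma/2$. Then $\theta\ge3/4$ and
$1-\gamma\le\theta^2$. Since $K\ge32/\gamma\ge64$, the integer $m$ of
Algorithm~\ref{alg} satisfies
\begin{equation}\label{eq:m}
\theta^m\le K^{-8}<\theta^{m-1},\qquad
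m\le16\gamma^{-1}\log K+1\le K^2/25 .
\end{equation}
The first task is to simulate long unflagged runs without waiting for them
to occur.

\begin{lemma}\label{lem:R}
For each $j\ge0$ the kernel $R^j$ is positively simulable with weight
$2K\theta^j$ and cost $O((j+1)K^{10})$.
\end{lemma}

\begin{proof}
Put $W=\Lambda+K^3$, so that $RW\le(1+K^{-2})W$ by
Definition~\ref{def:split}(c). We can draw from
\[
\frac{R(x,\dd y)W(y)}{KW(x)}\;=\;
\frac{\Lambda(x)}{W(x)}\cdot\frac{R(x,\dd y)\Lambda(y)}{K\Lambda(x)}
+\frac{K^3}{W(x)}\cdot\frac{R(x,\dd y)}{K}
\]
by mixing (O3) with a thinning of (O1). Let $\kappa=1+2K^{-2}$. By
Lemma~\ref{lem:factory}(a) with $\varepsilon=K^{-2}/2$, we can draw from
$R(x,\dd y)W(y)/(\kappa W(x))$ at cost $O(K^3)$.

Let $k$ be the least integer with $\theta^k\le1/(2K)$, so that
$k\le m\le K^2$. For $j\le k$, a succession of $j$ of these draws is a draw
from $R^j(x,\dd y)W(y)/(\kappa^jW(x))$. Now $\kappa^j\le e^2$,
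$\Lambda\le W\le(1+K^3)\Lambda$ and $e^2(1+K^3)\le K^4$. By thinning we
therefore obtain, at cost $O(K^5)$, a draw from
\begin{equation}\label{eq:crude}
\frac{R^j(x,\dd y)\Lambda(y)}{K^4\Lambda(x)} .
\end{equation}

Replace $K^4$ in \eqref{eq:crude} by $2K\theta^j$ if $j<k$, and by $\theta^k$
if $j=k$. Since $R^j\Lambda\le K\theta^{2j}\Lambda$, the resulting measure has
mass at most $1/2$. It exceeds \eqref{eq:crude} by a factor $O(K^5)$, so by
Lemma~\ref{lem:factory}(a) we can draw from it at cost $O(K^{10})$. Thus
$R^j$ has weight $2K\theta^j$ for $j<k$, and $R^k$ has weight $\theta^k$. For
general $j$ write $R^j=(R^k)^aR^{j'}$ with $0\le j'<k$, and use the product
rule.
\end{proof}

Write $\mu_t=P^t(x_0,\cdot)$ and $u_i(x,y)=\int P^i(x,\dd z)s(z,y)$. A
$u_i(x,y)/K$-coin can be tossed with $i+1$ operations: run the chain for $i$
steps from $x$ and toss an $s(X_i,y)/K$-coin. Decomposing at the last flagged
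step gives
\begin{equation}\label{eq:last}
P^t(x,\cdot)\;=\;R^t(x,\cdot)+\sum_{j=0}^{t-1}\bigl(u_{t-1-j}(x,\cdot)\,\nu\bigr)R^j .
\end{equation}
In the same way $\pi=\pi R^t+\sum_{j<t}(u\nu)R^j$. Since
$\pi R^t(\X)\to0$, by Definition~\ref{def:split}(c) and bounded convergence,
\begin{equation}\label{eq:pi}
\pi\;=\;\sum_{j\ge0}(u\nu)R^j .
\end{equation}
This is the analogue of the mixture representation of Hobert and Robert
(2004). It shows in particular that $\pi(\Lambda)<\infty$.

The next lemma is the main step. It says that the loss of memory asserted by
\eqref{eq:ge} can itself be simulated.

\begin{lemma}\label{lem:D}
The signed kernel $D=P^m-1\otimes\mu_m$ is simulable with weight $1/K$ and
cost $O(K^{18})$.
\end{lemma}

\begin{proof}
Let $\Delta_i(x,\dd y)=\bigl(u_i(x,y)-u_i(x_0,y)\bigr)\nu(\dd y)$ for $i<m$.
By \eqref{eq:last},
\begin{equation}\label{eq:D}
D\;=\;R^m-1\otimes R^m(x_0,\cdot)+\sum_{j=0}^{m-1}\Delta_{m-1-j}R^j .
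\end{equation}
Since $0\le s\le K$, the bound \eqref{eq:ge} gives the pointwise estimate
\[
|u_i(x,y)-u_i(x_0,y)|\;\le\;K^2\bigl(\Lambda(x)+\Lambda(x_0)\bigr)\theta^i
\;\le\;2K^3\Lambda(x)\theta^i .
\]

To simulate $\Delta_i$ from $x$, first draw $Y$ from $\nu$. Let $Z$ be the
difference of a $u_i(x,Y)/K$-coin and a $u_i(x_0,Y)/K$-coin, divided by
$4K^2\Lambda(x)$. Given $Y$, the mean of $Z$ is at most $\theta^i/2$ in
absolute value. Apply Lemma~\ref{lem:factory}(c) with
$C=\theta^{-i}\le K^8$. At cost $O(mK^{16})$ this yields $\zeta=\pm1$ with
\[
\E[\zeta\mid Y]\;=\;\frac{u_i(x,Y)-u_i(x_0,Y)}{4K^3\theta^i\Lambda(x)} .
\]
Return $\xi=\zeta\Lambda(Y)/K$, which lies in $[-1,1]$ because $\nu$ is
concentrated on $\{\Lambda\le K\}$. Thus $\Delta_i$ has weight $4K^4\theta^i$
and cost $O(K^{18})$.

The point mass at $x_0$ has weight $K$. Applying Lemma~\ref{lem:R} and the
sum and product rules to \eqref{eq:D}, we can simulate $D$ with cost
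$O(K^{18})$ and weight
\[
(2K+2K^2)\theta^m+8mK^5\theta^{m-1}
\;\le\;\bigl(2K+2K^2+\tfrac{11}{25}K^7\bigr)K^{-8}\;\le\;1/K ,
\]
where we have used \eqref{eq:m}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first simulate $\pi$ and the error $\pi-\mu_i$ as signed measures, and
then remove the signs.

The measure $u_i(x_0,\cdot)\nu$ has weight $K^2$: draw $Y$ from $\nu$, and
multiply a $u_i(x_0,Y)/K$-coin by $\Lambda(Y)/K$. Hence, by \eqref{eq:last}
and Lemma~\ref{lem:R}, each $\mu_t$ with $t\le n$ is simulable with cost
$O(K^{12})$ and weight $2K^2+4K^3/\gamma\le K^4/4$.

Invariance gives $\pi=\pi P^m=\mu_m+\pi D$. Since $|D|\Lambda\le\Lambda/K$
and $\pi(\Lambda)<\infty$, iteration yields
\[
\pi\;=\;\sum_{k\ge0}\mu_mD^k .
\]
By Lemma~\ref{lem:D}, $\pi$ is therefore simulable, though not positively,
with weight $K^4/2$. The cost is $O(K^{18})$, because the index $k$ chosen by
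the sum rule has mean less than $1$.

If $\sigma$ has total mass zero then $\sigma D=\sigma P^m$, and this again
has total mass zero. Consequently
\begin{equation}\label{eq:product}
\pi-\mu_i\;=\;(\pi-\mu_{i-40m})\,D^{40}\qquad(40m\le i\le n).
\end{equation}
By the product rule this measure has weight $K^{-36}$, while its cost is
still $O(K^{18})$.

Put $\delta=K^{-33}$. For each $y$, the density rule now provides unbiased
estimators, of cost $O(K^{18})$, for
\begin{equation}\label{eq:est}
\begin{aligned}
&u(y), &&\text{bounded by }K^5;\\
&u(y)-u_i(x_0,y)\quad(40m\le i\le n), &&\text{bounded by }K^{-35}=\delta/K^2 .
\end{aligned}
\end{equation}

Decomposing once more at the last flagged step, line 2 of
Algorithm~\ref{alg} returns the measure
\[
F\;=\;(1-\delta)\sum_{j<5m}\bigl(u_{n-1-j}(x_0,\cdot)\,\nu\bigr)R^j .
\]
Comparison with \eqref{eq:pi} shows that
\begin{equation}\label{eq:residual}
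\pi-F=\sum_{j\ge0}(v_j\nu)R^j,\qquad
v_j=\begin{cases}
\delta u+(1-\delta)\bigl(u-u_{n-1-j}(x_0,\cdot)\bigr)&\text{if }j<5m,\\
u&\text{if }j\ge5m.
\end{cases}
\end{equation}
Let $\delta_j=\delta$ for $j<5m$, and $\delta_j=1$ otherwise. If $j<5m$ then
$n-1-j\ge40m$, so that \eqref{eq:est} applies. Since $1/K\le u\le K$, we find
for every $j$ and $\nu$-almost every $y$ that
\[
\frac{\delta_j}{2K}\;\le\;v_j(y)\;\le\;\frac{3K\delta_j}{2} .
\]
In particular $\pi-F$ is nonnegative.

By \eqref{eq:est}, $v_j(y)$ has an unbiased estimator bounded by
$2\delta_jK^5$. Divide the estimator by this bound, and apply
Lemma~\ref{lem:factory}(b) with $C=K^4$ and $\varepsilon=1/(4K^2)$. From
$O(K^{10})$ copies, and so at cost $O(K^{28})$, we obtain a
$v_j(y)/(2\delta_jK)$-coin. Tossing it at a point $Y$ drawn from $\nu$, and
multiplying by $\Lambda(Y)/K$, shows that $v_j\nu$ is \emph{positively}
simulable with weight $2\delta_jK^2$.

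It follows from \eqref{eq:residual} and Lemma~\ref{lem:R} that $\pi-F$ is
positively simulable with weight
\[
w\;=\;4K^3\sum_{j\ge0}\delta_j\theta^j
\;\le\;\frac{8K^3}{\gamma}\bigl(\delta+\theta^{5m}\bigr)
\;\le\;K^4\delta\;=\;K^{-29}.
\]
The cost is $O(K^{28})$, because the index $j$ has mean at most
$5m+2/\gamma=O(K^2)$.

To carry out line 3, generate $(\xi,Y)$ for $\pi-F$ and accept $Y$ with
probability $\xi/\Lambda(Y)$. This is a draw from $(\pi-F)/w$; repeat it
until it succeeds. Let $p=1-F(\X)$, so that $\delta\le p\le w$. Line 3 is
reached with probability $p$ and returns a point of law $(\pi-F)/p$. The
output of the algorithm therefore has law $F+(\pi-F)=\pi$. Once reached,
line 3 makes $w/p$ attempts on average, so its contribution to the expected
cost is
\[
p\cdot\frac wp\cdot O(K^{28})\;=\;O(1/K).
\]
Finally $n=45m\le730\gamma^{-1}\log K$ by \eqref{eq:m}. This proves (i).

For (ii), replace $(\Lambda,\gamma,K)$ by $(\sqrt\Lambda,\gamma/2,8K)$. The
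hypotheses persist: use $\min(1,a)\le\sqrt a$ for \eqref{eq:ge}, and
$R^j\sqrt\Lambda\le\sqrt{R^j\Lambda}$ for Definition~\ref{def:split}(c). It is
enough to realize (O3) for the new scale, at almost surely finite cost, from
(O1) and (O2).

Fix $x$ and put $\varphi=\sqrt{\Lambda/\Lambda(x)}$, so that
$R\varphi^2(x)\le K$. Let $\sigma_0$ be the restriction of
$R(x,\dd y)\varphi(y)$ to $\{\varphi\le1\}$, and for $i\ge1$ let $\sigma_i$ be
its restriction to $\{2^{i-1}<\varphi\le2^i\}$. Then
$\sigma_i(\X)\le2^{1-i}K$, and we can draw from $2^{-i}\sigma_i$ by thinning
(O1). By further thinning, or by Lemma~\ref{lem:factory}(a), we can draw from
$2^{i-2}\sigma_i/K$, whose mass is at most $1/2$. Choosing $i$ with
probability $2^{-i-1}$ gives a draw from $R(x,\dd y)\varphi(y)/(8K)$, as
required.
\end{proof}

\section{Construction of bounded splittings}\label{sec:split}

We first derive condition (c) of Definition~\ref{def:split} from a
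Foster--Lyapunov inequality, by a standard change of scale.

\begin{lemma}\label{lem:drift}
Suppose that $P=S+R$ and $P\Lambda\le\alpha\Lambda+b$. Let $k\ge1$ and
$0<\varepsilon\le1-\alpha^k$, and put $c=2b/(\varepsilon(1-\alpha))$. Suppose
that from every state with $\Lambda(x)\le c$ the probability of a flag within
$k$ steps is at least $\varepsilon$. Then
\[
R^n\Lambda\;\le\;3(1+c)\Bigl(1-\frac{\varepsilon}{4k}\Bigr)^n\Lambda
\qquad(n\ge0).
\]
\end{lemma}

\begin{proof}
Put $W=\Lambda+c$. For every $i$ we have
$P^i\Lambda\le\alpha^i\Lambda+\varepsilon c/2$, and hence $R^iW\le2W$. Moreover
\[
R^kW\;\le\;\begin{cases}
(1-\varepsilon)\Lambda+\varepsilon c/2+(1-\varepsilon)c&\text{on }\{\Lambda\le c\},\\
W-\varepsilon\Lambda/2&\text{on }\{\Lambda>c\},
\end{cases}
\]
and both expressions are at most $(1-\varepsilon/4)W$. Thus
$R^n\Lambda\le2(1-\varepsilon/4)^{\lfloor n/k\rfloor}W$. Now use
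$W\le(1+c)\Lambda$ and $3/4\le1-\varepsilon/4\le(1-\varepsilon/(4k))^k$.
\end{proof}

\begin{corollary}\label{cor:all}
Let $X$ be aperiodic and Harris-recurrent and satisfy \eqref{eq:fl}. Suppose
that $P(x,\dd y)\ge p(x,y)\lambda(\dd y)$ for a probability measure $\lambda$
and a function $p\ge0$ with $\iint\pi(\dd x)p(x,y)\lambda(\dd y)>0$. Then the
hypotheses of Theorem~\ref{thm:main} hold, with scale $\Lambda$, for some
$\gamma$ and $K$.
\end{corollary}

\begin{proof}
Take $s=\min(p,K_0)$, and let $\nu$ be the restriction of $\lambda$ to
$\{\Lambda\le K_0,\ u\ge1/K_0\}$. For large $K_0$ this measure is nonzero, so
that $\varepsilon=\pi S(\X)/2$ is positive. By \eqref{eq:ge}, the probability
that step $k$ is flagged tends to $2\varepsilon$, uniformly over starting
points in any sub-level set of $\Lambda$. So Lemma~\ref{lem:drift} applies for
large $k$. All the conditions persist when $K$ is increased and $\gamma$ is
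decreased.
\end{proof}

The following example, in which $\pi$ is not known even up to a constant,
shows what is gained over regeneration. On $\mathbb R^d$ let
$X_{t+1}=G(X_t)+Z_{t+1}$, where the $Z_t$ are independent standard normal
vectors and $G$ is any $\frac12$-Lipschitz map with $G(0)=0$. Take
$\Lambda(x)=1+|x|$, so that $P\Lambda\le\Lambda/2+2\sqrt d$ and
$\pi(\Lambda)\le4\sqrt d$. Driving two copies by the same noise until the
last step gives $\TV(P^t(x,\cdot),\pi)\le2^{-t}(|x|+4\sqrt d)$.

Flag the steps which land in the ball of radius $10\sqrt d$ about $0$, and
let $\nu$ be uniform on that ball. Lemma~\ref{lem:drift} applies with $k=1$,
$\varepsilon=1/2$ and $c=16\sqrt d$. We have $s\le e^{O(d)}$ everywhere, and
$s(x,y)\ge e^{-O(d)}$ on the ball when $\Lambda(x)\le c$. As
$\pi(\Lambda\le c)\ge3/4$, it follows that $u\ge e^{-O(d)}$. Since
$\Lambda(G(x)+z)\le\Lambda(x)(1+|z|)$, operation (O3) can be realized by
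thinning a step whose noise has covariance $2I$. So Theorem~\ref{thm:main}
applies with $\gamma=1/8$ and $K=e^{O(d)}$, and an exact draw needs $O(d)$
evaluations of $G$ on average. By contrast, already for $G(x)=x/2$, every
one-step minorization on $\{\Lambda\le c\}$ has a constant exponentially
small in $d$.

To prove Theorem~\ref{thm:mcmc} we control the tails by mixing in an
independence sampler, a device due to Murdoch (2000).

\begin{proof}[Proof of Theorem~\ref{thm:mcmc}]
Assume (i). Let $J$ be the independence Metropolis kernel with proposal $q$,
and set
\[
Q=\tfrac13(P+M+J),\qquad \widetilde P=\tfrac12(I+Q).
\]
We shall split $\widetilde P$, with $\Lambda\equiv1$ and $\nu=fq$. Note that
$\nu\le\pi$, and that a draw from $\nu$ is a single trial of rejection
sampling.

With respect to $\nu$, accepted moves of $M$ have density
$\min\{g(x,y)/f(y),\,g(y,x)/f(x)\}$, and accepted moves of $J$ have density
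$1/\max\{f(x),f(y)\}$. Flag the former when $x\in H$, and flag the latter with
probability $\max\{f(x),f(y)\}/\max\{f(x),f(y),\eta\}$. Then
\[
s(x,y)\;=\;\frac{\mathbf 1_H(x)}6
\min\Bigl\{\frac{g(x,y)}{f(y)},\frac{g(y,x)}{f(x)}\Bigr\}
+\frac1{6\max\{f(x),f(y),\eta\}} .
\]
This function can be evaluated, and $1/6\le s\le K^2$. Moreover
$S(x,\X)\ge\gamma/6$ for every $x$. For $x\in H$ this follows from (i). For
$x\notin H$ the second term alone has integral $q(H)/6$ over $H$. Thus
$R^j(x,\X)\le(1-\gamma/6)^j$.

It remains to verify \eqref{eq:ge}. If $\pi(\varphi)=0$ then
$\langle\varphi,Q\varphi\rangle_\pi\le(1-\gamma/3)\|\varphi\|^2$, where the
norm is that of $L^2(\pi)$. So
\[
\|\widetilde P\varphi\|^2=\tfrac14\bigl(\|\varphi\|^2
+2\langle\varphi,Q\varphi\rangle_\pi+\|Q\varphi\|^2\bigr)
\le(1-\gamma/6)\|\varphi\|^2 .
\]
Writing $\rho=1-\gamma/24$, we have
$\|\widetilde P\varphi\|\le\rho^2\|\varphi\|$ and
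$R^jS(x,\cdot)\le K^2\rho^{2j}\pi$. Take $\varphi=\mathbf 1_E-\pi(E)$ and
decompose at the \emph{first} flagged step:
\[
|\widetilde P^t\varphi(x)|
\;\le\;\rho^{2t}+\sum_{j<t}K^2\rho^{2j}\,\|\widetilde P^{\,t-1-j}\varphi\|
\;\le\;\rho^{2t}+tK^2\rho^{2(t-1)}\;\le\;K^3\rho^t .
\]
The last inequality uses $t\rho^{t-1}\le24/\gamma\le3K/4$. Hence
Theorem~\ref{thm:main}(i) applies to $\widetilde P$ with constants
$\gamma/24$ and $K^3$. A starting point is found by drawing from $q$ until
$H$ is hit, which takes at most $1/\gamma$ draws on average.

Now assume (ii), and let $a(x)$ be the acceptance probability from $x$. We
argue as in Roberts and Tweedie (1996). If $\pi(a<\gamma)>0$ then, for some
$\varepsilon>0$, there are sets $B\subseteq\{a\le\gamma-\varepsilon\}$ of
arbitrarily small positive $\pi$-measure. The spectral gap inequality for
$\mathbf 1_B$ gives
\[
\gamma\,\pi(B)(1-\pi(B))\;\le\;\int_B\pi(\dd x)P(x,B^c)
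\;\le\;(\gamma-\varepsilon)\pi(B),
\]
which is false when $\pi(B)$ is small. So $a\ge\gamma$ outside a $q$-null
subset of $\X$. Neither the moves of $\widetilde P$ nor draws from $q$ can
enter that subset. After deleting it we are in case (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(i)]
Apply Theorem~\ref{thm:main} to $P^\tau$, with $\gamma=1/2$, $K=64/\pi_*$ and
$\Lambda\equiv1$. The bound \eqref{eq:ge} follows from the standard inequality
$\TV(P^{\tau t}(x,\cdot),\pi)\le2^{-t}$. Flag every step, and let $\nu$ be
uniform. Then $R=0$, $s(x,y)=NP^\tau(x,y)\le K$ and $u(y)=N\pi(y)\ge1/K$. To
toss an $s(x,y)/K$-coin, run $\tau$ steps from $x$, test whether they end at
$y$, and thin by $N/K$. Each operation uses at most $\tau$ calls.
\end{proof}

\section{Counter-examples}\label{sec:counter}

The first example shows that the logarithm is necessary. An algorithm learns
almost nothing about the chain until it meets some state twice, and until
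then it can reduce its bias only by running for longer.

\begin{proof}[Proof of Theorem~\ref{thm:finite}(ii)]
Put $\alpha=4^{-1/\tau}$. For a set $A$ of $N/2$ states, let $U_A$ and
$U_{A^c}$ be the uniform laws on $A$ and on its complement, and define
\[
\pi_A=\tfrac34U_A+\tfrac14U_{A^c},\qquad
P_A(x,\cdot)=(1-\alpha)\pi_A+\alpha\begin{cases}U_A&\text{if }x\in A,\\
U_{A^c}&\text{if }x\notin A.\end{cases}
\]
Then $P_A$ is reversible with equilibrium $\pi_A\ge1/(2N)$, and
$\TV(P_A^\tau(x,\cdot),\pi_A)\le\alpha^\tau=1/4$.

Suppose that an algorithm is exact for every $P_A$, with at most $t$ expected
calls. Choose $A$ uniformly at random. If the algorithm attempts more than
$L=\lceil N^{1/3}\rceil$ calls, stop it and output state $1$. By Markov's
inequality the output lies in $A$ with probability at least $3/4-t/L$, and
at most $2t$ calls are made with probability at least $1/2$.

Call a state \emph{seen} once it has been submitted to the simulator,
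returned by it, or output. Its \emph{mark}, which is hidden from the
algorithm, is $1$ if it lies in $A$ and $0$ otherwise. We compare this
experiment with an ideal one, in which the simulator always returns a
uniformly chosen unseen state, and marks are assigned as follows.
\begin{itemize}
\item A state first named by the algorithm has mark $1$ with probability
$1/2$.
\item The state returned on input $x$ inherits the mark of $x$ with
probability $\alpha$. Otherwise it has mark $1$ with probability $3/4$.
\end{itemize}

In the real experiment, condition on the history and on the marks of the
$k\le2L$ states seen so far. The remainder of $A$ is then a uniformly random
subset, of known size, of the unseen states. So a newly named state has mark
$1$ with probability within $k/N$ of $1/2$. The mark of a returned state has
exactly the ideal law. Given its mark, that state is unseen with probability
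at least $1-2k/N$, and if unseen it is uniform among the unseen states. The
two experiments can therefore be coupled so as to agree except with
probability $\sum_{k\le2L}2k/N\le6L^2/N$.

In the ideal experiment the behaviour of the algorithm is independent of the
marks. Trace the output back, through $h$ calls say, to a state first named
by the algorithm. Given this history, the output has mark $1$ with
probability $3/4-\alpha^h/4$. Also $h\le2t$ with probability at least
$1/2-6L^2/N$. Hence
\[
\frac34-\frac tL-\frac{6L^2}N\;\le\;
\frac34-\frac{\alpha^{2t}}4\Bigl(\frac12-\frac{6L^2}N\Bigr),
\]
and so $16^{-t/\tau}=\alpha^{2t}\le(8t+240)N^{-1/3}$. We may assume that
$t\le\tau\log N\le N^{1/6}\log N$. For large $N$ the right-hand side is then
at most $N^{-1/7}$, whence
$t\ge\tau\log N/(7\log16)\ge\frac1{20}\tau\log N$.
\end{proof}

With every step flagged and $\nu$ uniform, these chains satisfy the
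hypotheses of Theorem~\ref{thm:main} with $\gamma=1/(2\tau)$ and $K=N$. Each
of (O1)--(O3) then takes at most one call to the simulator. So the order
$\gamma^{-1}\log K$ in that theorem is the best possible for algorithms built
from these operations.

The second example shows that the two parts of Theorem~\ref{thm:main} cannot
be merged. It is related to the infinite expected running times met by
Asmussen et al.\ (1992) and Blanchet and Meng (2007).

\begin{lemma}\label{lem:infinite}
There is a family of chains, satisfying the hypotheses of
Theorem~\ref{thm:main} with common $\Lambda$, $\nu$, $s$, $\gamma$ and $K$,
such that any algorithm which uses only (O1) and (O2) and is exact for the
whole family has infinite expected cost on some member of it.
\end{lemma}

\begin{proof}
Let $\X=\{0,1,2,\dots\}$, $x_0=0$ and $\Lambda(i)=2^i$. For $j\ge1$ and
$0\le\varepsilon\le2^{-j-2}$ put
\[
P(0,j)=\varepsilon,\qquad P(0,0)=1-\varepsilon,\qquad P(i,i-1)=1\quad(i\ge1).
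\]
Then $\pi(0)=1/(1+j\varepsilon)$ and $\pi(\Lambda)\le3/2$. Let $\nu$ be the
point mass at $0$, and let $s(0,0)=1/2$, $s(1,0)=1$, and $s=0$ elsewhere.
This gives $u(0)\ge1/4$ and $R\Lambda\le\frac34\Lambda$.

For two independent copies of the chain, the function
$\Lambda(x)\mathbf 1_{x\ne0}+\Lambda(y)\mathbf 1_{y\ne0}$ is at least $2$ away
from $(0,0)$, and there its mean contracts by a factor of at most $3/4$ in
one step. The coupling inequality gives
$\TV(P^t(x,\cdot),\pi)\le2\Lambda(x)(3/4)^t$. So we may take $\gamma=1/4$ and
$K=128$ for the whole family.

Let $T$ be the number of operations used on the chain with $\varepsilon=0$,
for which the output must be $0$. Couple this run to a run on the chain with
parameters $(j,\varepsilon)$, so that each operation produces a first
discrepancy with probability at most $\varepsilon$. Exactness then forces
$j\varepsilon/(1+j\varepsilon)\le\varepsilon\,\E T$. Letting
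$\varepsilon\downarrow0$ gives $\E T\ge j$, and $j$ is arbitrary.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

A geometric convergence bound, together with crude one-step information
about densities, yields a perfect sampler whose expected cost is of the order
of the burn-in. The minorization constant, whose reciprocal governs the cost
of regenerative methods, enters only through its logarithm. Thus the
existence theorem of Kendall (2004) has an algorithmic counterpart, and for
the targets of Theorem~\ref{thm:mcmc} any bound on the spectral gap of a
sampler is also a bound on the cost of perfect simulation.

There are limitations. Unlike monotone coupling from the past, the algorithm
must be told valid constants, and cannot discover them for itself. The
numerical factor $730$ has not been optimized. The correction in line 3,
although very rarely needed, is very long when it is needed, so the guarantee
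concerns the expected and the typical cost, and not the worst case. It would
be interesting to find the best possible tail for the running time, and to
determine the cost of exactness when the rate of convergence is only
polynomial.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Asmussen, S., P.~W. Glynn and H. Thorisson (1992). Stationarity
detection in the initial transient problem. \emph{ACM Trans. Model. Comput.
Simul.} 2, 130--157.
\item Blanchet, J. and X.-L. Meng (2007). Exact sampling, regeneration and
minorization conditions. Technical report.
\item Connor, S.~B. and W.~S. Kendall (2007). Perfect simulation for a class
of positive recurrent Markov chains. \emph{Ann. Appl. Probab.} 17, 781--808;
correction, arXiv:0711.0804.
\item Flegal, J.~M. and R. Herbei (2012). Exact sampling for intractable
probability distributions via a Bernoulli factory. \emph{Electron. J. Stat.}
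6, 10--37.
\item Foss, S.~G. and R.~L. Tweedie (1998). Perfect simulation and backward
coupling. \emph{Stochastic Models} 14, 187--203.
\item Glynn, P.~W. and C.-H. Rhee (2014). Exact estimation for Markov chain
equilibrium expectations. \emph{J. Appl. Probab.} 51A, 377--389.
\item G\"obel, A., J. Liu, P. Manurangsi and M. Pappik (2024). Perfect
sampling from rapidly mixing Markov chains. arXiv:2410.00882.
\item Halton, J.~H. (1962). Sequential Monte Carlo. \emph{Proc. Cambridge
Philos. Soc.} 58, 57--78.
\item Hobert, J.~P. and C.~P. Robert (2004). A mixture representation of
$\pi$ with applications in Markov chain Monte Carlo and perfect sampling.
\emph{Ann. Appl. Probab.} 14, 1295--1305.
\item Huber, M. (2016). Nearly optimal Bernoulli factories for linear
functions. \emph{Combin. Probab. Comput.} 25, 577--591; theorem numbering as
in arXiv:1308.1562.
\item Jerrum, M.~R., L.~G. Valiant and V.~V. Vazirani (1986). Random
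generation of combinatorial structures from a uniform distribution.
\emph{Theoret. Comput. Sci.} 43, 169--188.
\item Keane, M.~S. and G.~L. O'Brien (1994). A Bernoulli factory. \emph{ACM
Trans. Model. Comput. Simul.} 4, 213--219.
\item Kendall, W.~S. (2004). Geometric ergodicity and perfect simulation.
\emph{Electron. Commun. Probab.} 9, 140--151.
\item Lee, A., A. Doucet and K. {\L}atuszy\'nski (2014). Perfect simulation
using atomic regeneration with application to sequential Monte Carlo.
arXiv:1407.5770.
\item Lov\'asz, L. and P. Winkler (1995). Exact mixing in an unknown Markov
chain. \emph{Electron. J. Combin.} 2, R15.
\item Meyn, S.~P. and R.~L. Tweedie (1993). \emph{Markov Chains and
Stochastic Stability}. Springer.
\item Murdoch, D.~J. (2000). Exact sampling for Bayesian inference: unbounded
state spaces. \emph{Fields Inst. Commun.} 26, 111--121.
\item Murdoch, D.~J. and P.~J. Green (1998). Exact sampling from a continuous
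state space. \emph{Scand. J. Statist.} 25, 483--502.
\item Mykland, P., L. Tierney and B. Yu (1995). Regeneration in Markov chain
samplers. \emph{J. Amer. Statist. Assoc.} 90, 233--241.
\item Nacu, \c{S}. and Y. Peres (2005). Fast simulation of new coins from
old. \emph{Ann. Appl. Probab.} 15, 93--115.
\item Nummelin, E. (1978). A splitting technique for Harris recurrent Markov
chains. \emph{Z. Wahrsch. Verw. Gebiete} 43, 309--318.
\item Propp, J.~G. and D.~B. Wilson (1996). Exact sampling with coupled
Markov chains and applications to statistical mechanics. \emph{Random
Structures Algorithms} 9, 223--252.
\item Propp, J.~G. and D.~B. Wilson (1998). How to get a perfectly random
sample from a generic Markov chain and generate a random spanning tree of a
directed graph. \emph{J. Algorithms} 27, 170--217.
\item Roberts, G.~O. and J.~S. Rosenthal (1997). Geometric ergodicity and
hybrid Markov chains. \emph{Electron. Commun. Probab.} 2, 13--25.
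\item Roberts, G.~O. and R.~L. Tweedie (1996). Geometric convergence and
central limit theorems for multidimensional Hastings and Metropolis
algorithms. \emph{Biometrika} 83, 95--110.
\end{list}}

\end{document}
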